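# An Exact Stochastic Description for Long-Range Extremal Dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the scaling limit of the activity map of the Bak–Sneppen model in which the active site also refreshes a partner, chosen at displacement $y$ with probability decaying as $|y|^{-d-b}$. For every symmetric rule of this kind with $0<b<\min(2,d/2)$, the stationary activity converges to a universal self-similar process with stationary increments and $H=1/(2b)$. We give a closed hierarchy for its multipoint functions and compute its propagator explicitly. The tail of the propagator contains a logarithm, so the limit is not a linear fractional stable motion. For all $b<1$, in any dimension, we also prove that the jump exponent equals $b$.

---

Crack fronts, contact lines, magnetic domain walls and fluids invading a porous rock all advance in bursts when driven slowly through a random medium. Extremal models keep one feature of this motion: only the site nearest to instability moves, and its move changes the stability of other sites [2–4]. The history of such a model is recorded in its activity map, the position $x(t)$ of the site that moves at step $t$. In the stationary regime, simulations [4,5] indicate that the displacement over $t$ steps has density

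$$
p(x,t)=t^{-H}\phi(|x|/t^{H}),\qquad \phi(r)\propto\begin{cases} r^{-\alpha-1},& r\gg1,\\ r^0,& r\ll1.\end{cases}\tag{1}
$$

For an elastic kernel $|x|^{-1-b}$ they indicate $\alpha=b$ [4].

Tanguy, Krishnamurthy, Abry and Roux [1] proposed that the whole activity map is a linear fractional stable motion (LFSM). This is a self-similar moving average of $\alpha$-stable noise, with stationary increments. They fitted $\alpha$ and $H$ to simulations, and deduced multipoint functions and a fractional equation for the front. The description itself was not derived from a dynamics.

The closest exact work is by Boettcher and Paczuski [6], on a model with infinitely many barriers per site, where no active barrier is ever overwritten. They obtained the exponents and an envelope for the propagator, but not the propagator. For the Bak–Sneppen model proper, Hénard [7] has recently determined the stationary law of the barriers and bounded the avalanche tail of the one-sided rule. We know of no published scaling limit for the activity of a model in which updates overwrite one another. In this Letter we derive such a limit and compute its propagator.

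The model is a version of the Lévy-neighbour model simulated by Cafiero et al. [8]. Each site of the torus $(\mathbb Z/L\mathbb Z)^d$ carries a barrier. At each step the site $x(t)$ with the smallest barrier is *updated*: the sites of $x(t)+\mathcal N$ are *refreshed* with independent $\mathrm{Exp}(1)$ barriers. Here $\mathcal N=\mathcal N_0\cup\{Y\}$, where $\mathcal N_0\ni0$ is a fixed finite symmetric set. The partner $Y$ is drawn afresh from a symmetric law $J$ on $\mathbb Z^d$ with

$$
J(y)\sim c_J|y|^{-d-b},\qquad c_J>0,\quad 0<b<2.\tag{2}
$$

Put $\nu=|\mathcal N_0|+1$. We show below that the stationary increments of the activity have a limit law as $L\to\infty$. We write $x(t)$ for that limit, with $x(0)=0$.

We compare it with a *tree model*, which is invasion percolation on the Poisson-weighted infinite tree [9], embedded in $\mathbb R^d$. The children of each vertex have barriers at the points of a unit Poisson process. Each vertex is displaced from its parent, and the root from the origin, by an independent copy of a vector $Y_*$ with $Ee^{ik\cdot Y_*}=1/(1+|k|^b)$. Each step visits the unvisited child of a visited vertex that has the smallest barrier.

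**Theorem 1.** *Let $0<b<\min(2,d/2)$. There is $c_0>0$ such that the finite-dimensional laws of $c_0n^{-1/(2b)}x(\lfloor nt\rfloor)$ converge, as $n\to\infty$, to those of a process $X$ depending only on $b$ and $d$. The process $X$ is stochastically continuous, has stationary increments, and is self-similar with $H=1/(2b)$. It is also the limit of the tree model, and its law is determined by Eqs. (22), (23) and (25).*

**Theorem 2.** *For $q>0$,*

$$
q\int_0^\infty e^{-qt}\,Ee^{ik\cdot X(t)}\,dt=\Theta\big(|k|^b/\sqrt{2q}\big),\tag{3}
$$

$$
\Theta(\psi)=\frac12\int_1^\infty\frac{w^4-1}{w^5}\,\beta(w)\,e^{-\psi\int_w^\infty\beta}\,dw,\qquad \beta(w)=\frac{4w(w+2\psi)}{w^2(w+2\psi)^2-1}.\tag{4}
$$

*Each coordinate of $X(1)$ has a density $\phi$ with $\phi(r)\sim C\,r^{-1-b}\log r$ as $r\to\infty$. This density is bounded if and only if $b>1/3$. In particular it is not stable, so no coordinate of $X$ is an LFSM for any $\alpha$ and $H$.*

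**Theorem 3.** *For every $d$, every $0<b<1$ and all $r\ge2$,*

$$
c\,r^{-b}\le P(|x(1)-x(0)|>r)\le C\,r^{-b}\log r.\tag{5}
$$

No small parameter is assumed. Constants $c,C>0$ depend only on the rule. The proofs use Maslov's avalanche hierarchy [10] and the graphical representation and locking thresholds of Meester and Znamenski [11]. The idea of switching on long jumps scale by scale, and of bounding a mean size by a runaway argument, comes from Hutchcroft's work on long-range percolation [12].

We begin with avalanches on $\mathbb Z^d$. An *$s$-avalanche* starts with a forced update at the origin, all other barriers being infinite, and continues while the smallest barrier is at most $s$. Let $x_1,\dots,x_T$ be its active sites, $T(y)$ the number of updates at $y$, and $R$ its range, the set of refreshed sites. Put

$$
G_s(y)=ET(y),\quad \tau_s(y)=P(y\in R),\quad \chi_s=ET,\quad m_s=E|R|,\quad p=1-e^{-s}.
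$$

We omit the level when it is $s$. When the avalanche ends, the barriers on $R$ are independent with law $s+\mathrm{Exp}(1)$. As $s$ increases, each $x\in R$ therefore triggers, at unit rate, an independent $s$-avalanche, which is translated by $x$ and appended [10,11]. For a functional $f$ of the avalanche $\mathcal A$,

$$
\partial_sEf(\mathcal A)=E\sum_{x\in R}\big[f(\mathcal A\oplus_x\mathcal A')-f(\mathcal A)\big],\tag{6}
$$

where primes denote an independent copy. In particular $\partial_s\chi=m\chi$ and $\chi_0=1$.

An $s$-avalanche leaves on average at most $\epsilon m_s$ barriers in $(s,s+\epsilon]$. Comparison with a branching process gives $\chi_{s+\epsilon}\le\chi_s/(1-\epsilon m_s)$ when $\epsilon m_s<1$. Since $\chi$ is left-continuous and $1\le m\le\nu\chi$, the level $s_c=\sup\{s:\chi_s<\infty\}$ is positive and $\chi_s\uparrow\infty$ as $s\uparrow s_c$. From now on $s<s_c$.

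We need the same construction from a general state. Let $\ell:\mathbb Z^d\to[0,\infty]$ be finite at finitely many sites, called *sources*, and let the barriers be independent with laws $\ell(x)+\mathrm{Exp}(1)$. To find the smallest one, raise a level $u$ from $0$ at unit speed, replacing $\ell$ by $\ell\vee u$. Each site with $\ell(x)\le u$ rings at unit rate. At a ring that site is updated, $\ell$ is reset to $0$ on the refreshed sites, and $u$ restarts. This *sweep* ends when $u$ reaches $s$.

Equivalently, place unit-rate Poisson marks on $\mathbb Z^d\times(0,s]$, the mark $(x,u)$ carrying an independent $u$-avalanche started at $x$. Write $(x,v)\to(z,u)$ if one can pass from the first point to the second by increasing the level and by jumping from marks to sites of their ranges. Let $A_u(\ell)$ be the set reached at level $u$ from the points $(x,\ell(x))$, and $A_u^w$ the set reached from $(w,0)$. The future of the state $\ell$ is the concatenation of the avalanches at the marks $(x,u)$ with $x\in A_u(\ell)$. The mean number of future updates at $y$, and the probability that $y$ is a source at the end, are therefore

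$$
\int_0^sE\sum_{x\in A_u(\ell)}G_u(y-x)\,du\qquad\text{and}\qquad P(y\in A_s(\ell)).\tag{7}
$$

Both decrease when $\ell$ is raised. Deleting sources during the sweep turns the corresponding martingales into supermartingales, so it can only lower the mean duration and the mean final number of sources.

Resetting $\ell(w)$ to $0$ replaces $A_u(\ell)$ by $A_u(\ell)\cup A_u^w$. A lone source at level $0$ starts an $s$-avalanche with probability $p$, and otherwise does nothing. Hence the reset raises the second quantity in (7) by at most $\tau_s(y-w)$, and the first by exactly

$$
pG_s(y-w)-\int_0^sE\sum_{x\in A^w_u\cap A_u(\ell)}G_u(y-x)\,du\ \ge0.\tag{8}
$$

We can now construct the stationary activity. For a given sequence of $n$ increments, let $\pi_s^n$ be the mean number of its occurrences in an $s$-avalanche, divided by $\chi_s$. The total mass of $\pi^n_s$ is $1-E[T\wedge n]/\chi_s$. By (6), each mean count grows at relative rate at least $m_s$. Thus $\pi_s^n$ increases to a probability law $\pi^n$ as $s\uparrow s_c$.

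This is the limit law of the stationary increments. Indeed, the torus chain regenerates whenever an $s$-avalanche covers the torus, so it has a stationary state. Its trajectory splits into $s$-avalanches that are i.i.d. up to translation. By the law of large numbers, the stationary law of $n$ increments dominates the torus version of $\pi^n_s$. A torus avalanche is an avalanche on $\mathbb Z^d$ in which each refreshed site deletes its periodic images. Its mean duration is thus at most $\chi_s$, and it coincides with the avalanche on $\mathbb Z^d$ once $L$ is large. By Scheffé's lemma the torus version converges to $\pi_s^n$, which proves the claim. The same limit of $\pi_s^n$ defines the stationary activity of the tree model.

Next we bound moments. Along the sweep, the conditional expectations of $T$, $|R|$, $T(y)$ and $1_{y\in R}$ are martingales of finite variation that jump only at updates. Count the first update as a jump from $0$. By (7) and (8), an update at $z$ causes nonnegative jumps of at most

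$$
1+\nu\chi,\qquad \nu m,\qquad 1_{y=z}+\sum_{w\in\mathcal N}G(y-z-w),\qquad \sum_{w\in\mathcal N}\tau(y-z-w),
$$

respectively. Define the overlap $\Omega_x=|R\cap(x+R')|$ and its mean $\Omega=E\sum_{x\in R}\Omega_x=\sum_{x,y}P(x,y\in R)\tau(y-x)$. Summing products of jumps, and using Young's inequality for $\Omega$, gives

$$
E|R|^2\le\nu^2m^2\chi,\qquad \sum_yET(y)^2\le\chi(1+\nu\|G\|_2)^2,\qquad \Omega\le\nu^2\chi\|\tau\|_{3/2}^3.\tag{9}
$$

These play the part of the tree-graph inequalities of percolation [13]. The Burkholder–Davis–Gundy inequality gives $ET^{2j}\le C_j\chi^{2j}ET^j$. Iterating and interpolating,

$$
ET^j\le C_j\chi^{2j-1},\qquad j\ge1.\tag{10}
$$

The main estimate is an approximate Dyson equation. Take kernels $J_1\le J_2\le J$ and put $K=J_2-J_1$. Under rule $i$ the partner is $y$ with probability $J_i(y)$ and is absent otherwise. Use rule 1 for the first $n$ updates and rule 2 afterwards. By (7), raising $n$ lowers the mean duration and the mean range. Taking first $J_2=J$ shows that all means are finite, and then $\chi_1\le\chi_2$ and $m_1\le m_2$ at every level. So (6)–(10) hold for both rules.

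Raising $n$ by one removes a possible reset, whose effect is (8). The mean number of updates after the $n$th is at most $\nu n\chi_2P_1(T\ge n)$, which tends to zero. Summing over $n$ gives

$$
G_2=G_1+p\,G_1*K*G_2-e,\qquad e\ge0,\tag{11}
$$

$$
\|e\|_1\le\|K\|_\infty\,E_1\sum_{t\le T}\int_0^s\chi_{2,u}\sum_wE_2|A_u^w\cap A_u(\ell_t)|\,du.\tag{12}
$$

Here $\ell_t$ is the state just after update $t$ under rule 1. Including its partner only enlarges $A_u$.

To bound (12), let $\mathcal B_v=\{x:(x,v)\to(0,u)\}$ under rule 2. By translation invariance, a source at level $v\le u$ contributes at most $E|\mathcal B_v||\mathcal B_0|$ to the sum over $w$. As $v$ decreases, $\mathcal B_v$ gains one site at a time, at rate at most $m_{2,v}|\mathcal B_v|$. Its size is therefore dominated by a Yule process, which at level $v$ is geometric with mean $\chi_{2,u}/\chi_{2,v}$. Hence

$$
E|\mathcal B_v||\mathcal B_0|\le2\chi_{2,u}^2/\chi_{2,v}\le2\chi_{2,u}^2/\chi_{1,v}.
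$$

It remains to sum over sources. Fix $u$, work under rule 1, and for a $v$-avalanche put

$$
\Lambda_v=E\sum_{t\le T}\ \sum_{x:\,\ell_t(x)\le u}1/\chi_{\ell_t(x)}.
$$

While an avalanche appended at level $v$ runs, the old sites that it has not refreshed have $\ell=v$. So (6) gives $\partial_v\Lambda\le m_v\Lambda+1_{v\le u}E_v|R|^2$, with $\Lambda_0\le\nu$. By (9),

$$
\Lambda_s/\chi_s\le\nu+\nu^2\int_0^um_v^2\,dv\le\nu^2m_u(1+\log\chi_s).
$$

Insert these bounds in (12) and use $\int_0^s m_{2,u}\chi_{2,u}^3\,du\le\chi_2^3/3$. Summing (11) over the lattice then gives

$$
0\le\theta:=p\|K\|_1-\Big(\frac1{\chi_1}-\frac1{\chi_2}\Big)=\frac{\|e\|_1}{\chi_1\chi_2}\le\nu^2\|K\|_\infty\,\chi_2^2(1+\log\chi_2).\tag{13}
$$

In particular, the mean duration depends continuously on the kernel.

Until the proof of Theorem 3 we assume $d>2b$. A superscript $(r)$ denotes the kernel $J1_{|y|\le r}$. We claim that, uniformly in $s<s_c$,

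$$
\chi^{(r)}\le Cr^b,\qquad r\ge1.\tag{14}
$$

By monotonicity we may take $s$ bounded away from $0$ and $r$ large. Choose $\eta>0$ with $p\sum_{r<|y|\le2r}J(y)\ge2\eta r^{-b}$ for all large $r$. Suppose that some $J_1\le J$, supported in $|y|\le r$, has $\chi_1=r^b/\eta$. Add the shell $r<|y|\le2r$ of $J$. If $\chi_2\le(2r)^b/\eta$, then (13) gives

$$
2\eta r^{-b}\le\eta r^{-b}+Cr^{b-d}\log r,
$$

which is false for large $r$. By continuity, adding a suitable fraction of the shell gives exactly $\chi_2=(2r)^b/\eta$. Repeating this produces kernels below $J$ with unbounded mean duration, contradicting $\chi_s<\infty$. So no such $J_1$ exists. But if $\chi^{(r)}>r^b/\eta$, the truncated kernel would be one, for the larger radius $(\eta\chi^{(r)})^{1/b}$. This proves (14).

By (11) and (14), the difference $G^{(2^j)}-G^{(2^{j-1})}$ has $\ell^1$ norm at most $C2^{jb}$ and supremum at most $C2^{j(b-d)}$. Also $G^{(r)}\to G$ by (11). Summing over $j$ shows that $\|G\|_\gamma$ is bounded uniformly in $s$ for every $\gamma>d/(d-b)$. We can choose $\gamma\in(3/2,2)$. Then $\|G\|_2\le C$, and interpolation between $\ell^1$ and $\ell^\gamma$ gives $\|G\|_{3/2}^3\le C\chi^{1-\epsilon}$ for some $\epsilon\in(0,1)$. Now use $\tau\le G*\tau_0$, the Cauchy–Schwarz bound $\chi^2\le m\sum_yET(y)^2$, and (9). We obtain

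$$
\Omega\le C\chi^{2-\epsilon},\qquad m\ge c\chi.\tag{15}
$$

Since $\partial_s\chi\ge c\chi^2$, the level $s_c$ is finite. Put $\lambda=s_c-s$. By (6), $\partial_sm=m^2-\Omega$. Integrating $\partial_s(1/m)=-1+\Omega/m^2$ and $\partial_s(m/\chi)=-\Omega/\chi$ up to $s_c$ gives, for some $\kappa>0$,

$$
m=\lambda^{-1}(1+O(\lambda^\epsilon)),\qquad \chi=(\kappa\lambda)^{-1}(1+O(\lambda^\epsilon)).\tag{16}
$$

We next find the spatial profile. Let $U=\sum_y|y|^2G(y)$ for a truncated kernel. For fixed $r$, $U^{(r)}$ is bounded uniformly in $s$, by (10) and (14). Multiply (11) by $|y|^2$ and sum. Cross terms vanish by symmetry, and eliminating $p\|K\|_1$ through (13) gives

$$
(1-\theta\chi_2)\frac{U_2}{\chi_2^2}\le(1+\theta\chi_1)\frac{U_1}{\chi_1^2}+\sum_y|y|^2K(y).
$$

For the $j$th dyadic shell, $\theta\chi_2\le Cj2^{j(2b-d)}$, which is summable. Hence, when $r$ is a power of two,

$$
U^{(r)}\le C(\chi^{(r)})^2r^{2-b}.\tag{17}
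$$

Now let $\lambda\to0$ with $|k|^b=O(\lambda)$. Take $J_2=J$ and $J_1=J1_{|y|\le r}$, where $r$ is a power of two of order $\lambda^{-\gamma'}$ and $3/(d+b)<\gamma'<1/b$. Then $\|e\|_1/\chi_1\to0$ by (13), and $|k|^2r^{2-b}=o(\lambda)$. Hats denote Fourier transforms. By (17), $1/\hat G_1(k)=1/\chi_1+o(\lambda)$. Also $\hat K(0)-\hat K(k)=1-\hat J(k)+o(\lambda)$. The transform of (11) reads

$$
\hat G(k)\big[1/\hat G_1(k)-p\hat K(k)\big]=1+o(1).
$$

At $k=0$ the bracket is asymptotic to $\kappa\lambda$. By (2), $1-\hat J(k)$ is asymptotic to a positive multiple of $|k|^b$. Thus, for some $\sigma>0$,

$$
\hat G(k)=\frac{1+o(1)}{\kappa(\lambda+\sigma|k|^b)}.\tag{18}
$$

The hierarchy (6) involves the range, whereas we want the activity. We show that the two are asymptotically proportional. Put

$$
W(k)=\sum_{x\in R}e^{ik\cdot x}-\kappa\sum_{t\le T}e^{ik\cdot x_t}.
$$

Appending at $x$ turns $W$ into $W+e^{ik\cdot x}W'$, up to an error of modulus at most $\Omega_x$. So $\partial_s(|EW|/\chi)\le\Omega/\chi\le C\lambda^{\epsilon-1}$. At any fixed level, $EW(k)/\chi$ tends to $m/\chi-\kappa=O(\lambda^\epsilon)$ as $k\to0$. Integrating from a fixed level close to $s_c$ shows that $\lambda EW(k)\to0$ as $(\lambda,k)\to(0,0)$.

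Similarly, since $|W|\le CT$,

$$
\partial_sE|W|^2\le mE|W|^2+C\lambda^{-3}|EW|+CE\sum_{x\in R}(T+T')\Omega_x .
$$

As $\Omega_x\le\nu(T\wedge T')$, (10) gives $E\sum_x(T+T')^2\Omega_x\le C\lambda^{-6}$. By Cauchy–Schwarz and (15), the last term above is $O(\lambda^{\epsilon/2-4})$. Dividing by $\chi$ and integrating, we get, as $(\lambda,k)\to(0,0)$,

$$
EW(k)=o(\lambda^{-1}),\qquad E|W(k)|^2=o(\lambda^{-3}),\qquad EW(0)^2=O(\lambda^{\epsilon/2-3}).\tag{19}
$$

It follows that

$$
\partial_sET^2=mET^2+2\chi E[T|R|]=3\lambda^{-1}ET^2+O(\lambda^{\epsilon/4-4}).
$$

Therefore

$$
\lambda^3ET^2\to a.\tag{20}
$$

To see that $a>0$ we use a likelihood argument of Newman's type [13]. Toss $\nu$ coins at each update to decide which fresh barriers lie below $s$. Given the coins, the ordering of those barriers does not depend on $p$. Let $\Xi$ be the number of heads minus $\nu pT$. Differentiating $\chi$ in $p$, which (10) permits, gives $E[T\Xi]=p(1-p)\,d\chi/dp=pm\chi$. Wald's identity gives $E\Xi^2\le\nu p\chi$. By Cauchy–Schwarz, $ET^2\ge pm^2\chi/\nu$, so $a>0$.

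We can now pass to the limit. For $\delta\to0$ and $\mu>0$, put

$$
s=s_c-\delta\mu,\qquad n=\kappa a\delta^{-2},\qquad \xi=(\sigma/\delta)^{1/b},\qquad \langle\,\cdot\,\rangle_\mu^\delta=\kappa\delta n\,E_s[\,\cdot\,].
$$

Thus $\xi$ is a constant times $n^{1/(2b)}$. The rescaled avalanche is $\omega(t)=x_{\lceil nt\rceil}/\xi$, for $0<t\le\zeta=T/n$. We encode its time order by the iterated integrals [14]

$$
I(k_1,\dots,k_j)=\int_{0<t_1<\dots<t_j<\zeta}e^{i\sum_lk_l\cdot\omega(t_l)}\,dt,\qquad S^\delta=\langle I\rangle^\delta_\mu .\tag{21}
$$

Write $\bar k_l=k_{l+1}+\dots+k_j$ and $I(\emptyset)=1$. Appending at $x$ increases $I(k_1,\dots,k_j)$ by

$$
\sum_{l=0}^{j-1}I(k_1,\dots,k_l)\,e^{i\bar k_l\cdot x/\xi}\,I'(k_{l+1},\dots,k_j).
$$

The sum of the phase over $x\in R$ is $\kappa nI(\bar k_l)+W(\bar k_l/\xi)$. In the equation for $-\partial_\mu S^\delta$, the $W$ term contributes $\delta E[I(k_1,\dots,k_l)W]\,S^\delta(k_{l+1},\dots,k_j)$. This tends to zero locally uniformly in $\mu$. For $l=0$ use (19). For $l\ge1$ use Cauchy–Schwarz, (19) and $E\zeta^{2l}=O(\delta)$.

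The product $I(k_1,\dots,k_l)I(\bar k_l)$ is the sum of the $l+1$ iterated integrals obtained by inserting $\bar k_l$. By (10), $|S^\delta|\le C_j\mu^{1-2j}$, and by (6) the $S^\delta$ are locally equicontinuous in $\mu$. Every subsequential limit therefore solves

$$
-\partial_\mu S(k_1,\dots,k_j)=\sum_{l=0}^{j-1}\sum_{h=0}^{l}S(k_1,\dots,k_h,\bar k_l,k_{h+1},\dots,k_l)\,S(k_{l+1},\dots,k_j),\tag{22}
$$

with

$$
S(k)=\frac1{\mu+|k|^b},\qquad \lim_{\mu\to\infty}\mu^3S(k_1,k_2)=\frac12,\qquad |S(k_1,\dots,k_j)|\le C_j\mu^{1-2j}.\tag{23}
$$

The first condition is (18). It says that, under the weight $\mu\langle\int_0^\zeta dt\,\cdot\,\rangle^\delta_\mu$, the position $\omega(t)$ converges in law to $\mu^{-1/b}Y_*$. Put $\Phi(r)=E[1\wedge|Y_*|/r]$, which vanishes as $r\to\infty$. For the second condition, (20) gives $S(0,0)=1/(2\mu^3)$, and Cauchy–Schwarz gives

$$
|S(k_1,k_2)-S(0,0)|\le C_{k_1,k_2}\big[\mu^{-5}\cdot\mu^{-1}\Phi(\mu^{1/b})\big]^{1/2}=o(\mu^{-3}).
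$$

The solution is unique. Suppose two solutions agree for fewer than $j$ arguments, where $j\ge2$. Let $\Delta(\mu)$ be their largest difference over the permutations of $k_1,\dots,k_j$. Only the $j+1$ terms with $l=0$ or $l=j-1$ contribute to this difference, each with a factor of modulus at most $1/\mu$. Gronwall's inequality gives $\Delta(\mu)\le(M/\mu)^{j+1}\Delta(M)$ for $M>\mu$. By (23) the right side vanishes as $M\to\infty$. Hence $S^\delta\to S$.

The tree model obeys (6) with $R$ the list of visited positions, so $W=0$ with $\kappa=1$. Solving (6) gives $s_c=1$, $\hat G=1/(\lambda+|k|^b)$ and $ET^2=\lambda^{-3}$. Its $s$-avalanche is a Poisson($s$) branching tree, so $P(T=t)=(st)^{t-1}e^{-st}/t!$, which implies (10). It therefore has the same limit $S$.

Inserting zero arguments in $S$ produces all polynomial moments of the times $t_1,\dots,t_j,\zeta$ in (21). By Stirling's formula in the tree model, the limiting weight of $\zeta$ has an exponential tail, so these moments determine the limits. Thus, in both models, the mean of (21) with any continuous, polynomially bounded function of the times inserted converges to the same limit $\langle\,\cdot\,\rangle_\mu$.

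In the tree model, the law at a level $s_1<s$ has density $(s_1/s)^{T-1}e^{(s-s_1)T}$ with respect to the law at level $s$. Passing to the limit in this density and in the law of $T$, we obtain

$$
\langle d\zeta\rangle_\mu=\frac{e^{-\mu^2\zeta/2}}{\sqrt{2\pi\zeta^3}}\,d\zeta,\qquad \langle e^{-q\zeta}f\rangle_\mu=\langle f\rangle_\rho,\qquad \rho=\sqrt{\mu^2+2q}.\tag{24}
$$

To reach the stationary process, let $X_n(t)=[x(\lceil nt+u\rceil)-x(1)]/\xi$, with $u$ uniform on $(0,1)$. It has stationary increments, and it differs from $x(\lfloor nt\rfloor)/\xi$ by $o(1)$ in probability. By the construction of $\pi^n$, its law on $[0,t_0]$ dominates that of $\omega(t+\cdot)-\omega(t)$ under the weight

$$
\Big\langle\int_0^{(\zeta-t_0)_+}dt\ \cdot\ \Big\rangle_\mu^\delta\Big/\langle\zeta\rangle^\delta_\mu .
$$

By (24), the missing mass tends to $\mu\langle\zeta\wedge t_0\rangle_\mu\le\mu\sqrt{8t_0/\pi}$. Take $\sum_lk_l=0$, and let $f$ be a continuous, compactly supported function of the gaps $g_l=t_{l+1}-t_l\ge0$. Letting $n\to\infty$ and then $\mu\to0$ shows that both of the following limits exist and are equal:

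$$
\lim_{n\to\infty}\int f(g)\,Ee^{i\sum_lk_l\cdot X_n(t_l)}\,dg=\lim_{\mu\to0}\mu\Big\langle\int_{0<t_1<\dots<t_j<\zeta}f(g)\,e^{i\sum_lk_l\cdot\omega(t_l)}\,dt\Big\rangle_\mu .\tag{25}
$$

The same comparison gives, for all $\mu,r>0$,

$$
\limsup_n\ \sup_{t\le t_0}E\big[1\wedge|X_n(t)|/r\big]\le\mu\sqrt{8t_0/\pi}+2\Phi(r\mu^{1/b}).
$$

Taking $\mu$ small and then $r$ large proves tightness. Taking $\mu=t_0^{-1/4}$ and $t_0\to0$ shows that the characteristic functions in (25) are asymptotically equicontinuous in $g$. They therefore converge pointwise, and the limit $X$ is stochastically continuous. It inherits stationary increments from $X_n$. Self-similarity follows on replacing $n$ by a multiple of $n$. This proves Theorem 1.

We now solve for the propagator. Fix $k$, put $\psi=|k|^b$ and $I=I(k)$, and define

$$
f=\int_0^\zeta e^{-qt+ik\cdot\omega(t)}dt,\qquad g=\int_0^\zeta e^{-q(\zeta-t)-ik\cdot\omega(t)}dt,
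$$

$$
\Pi=\int_{0<t_1<t_2<\zeta}e^{-q(t_2-t_1)+ik\cdot(\omega(t_2)-\omega(t_1))}\,dt .
$$

In the tree model, (6) appends $\omega'$ at $\omega(v)$, with $v$ integrated over $(0,\zeta)$. Put $z=e^{ik\cdot\omega(v)}$, so that $\int z\,dv=I$. Appending acts by

$$
I\to I+zI',\qquad f\to f+e^{-q\zeta}zf',\qquad g\to e^{-q\zeta'}g+\bar zg',\qquad \Pi\to\Pi+\Pi'+gzf'.
$$

All the resulting terms converge as $\delta\to0$. By (24),

$$
\langle e^{-q\zeta}I\rangle=\frac1{\rho+\psi},\qquad \langle1-e^{-q\zeta}\rangle=\rho-\mu,\qquad \langle\zeta\,\cdot\,\rangle=-\mu^{-1}\partial_\mu\langle\,\cdot\,\rangle.
$$

The means $V=\langle|I|^2\rangle$, $F=\langle f\rangle$, $F_*=\langle g\rangle$, $B=\langle gI\rangle$ and $P=\langle\Pi\rangle$ thus obey a closed system:

$$
\begin{aligned}
-\partial_\mu V&=\Big(\frac1\mu+\frac2{\mu+\psi}\Big)V,& -\partial_\mu F&=\frac F{\rho+\psi},\qquad -\frac\rho\mu\,\partial_\mu F_*=\frac{F_*}{\mu+\psi},\\
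-\frac\rho\mu\,\partial_\mu B&=\Big(\frac1\mu+\frac1{\rho+\psi}\Big)B+VF_*,& -\partial_\mu P&=\frac P\mu+BF.
\end{aligned}\tag{26}
$$

As $\mu\to\infty$, (23) gives $V\sim\mu^{-3}$, $F\sim F_*\sim\mu^{-1}$ and $B,P=O(\mu^{-3})$.

By self-similarity we may take $q=1/2$. Put $w=\rho+\mu$ and $Q_\pm=w^2+2\psi w\pm1$. Then

$$
d\mu=\rho\,\frac{dw}w,\qquad \rho+\psi=\frac{Q_+}{2w},\qquad \mu+\psi=\frac{Q_-}{2w},\qquad \beta=\frac2{Q_+}+\frac2{Q_-}.
$$

The solution of the first four equations is

$$
V=\frac1{\mu(\mu+\psi)^2},\qquad F=\frac2w\,e^{-2\psi\int_w^\infty1/Q_+},\qquad F_*=\frac2w\,e^{-2\psi\int_w^\infty1/Q_-},\qquad B=\beta F_*.\tag{27}
$$

For $B$, substitution in (26) reduces to the identity

$$
-w\,\partial_w\beta=\beta\Big[1+\frac{w^2-1}{Q_+}-\frac{w^2-1}{Q_-}\Big]+\frac{4w^2}{Q_-^2},
$$

which follows from $w\,\partial_wQ_\pm=Q_\pm+w^2\mp1$. The homogeneous solution $1/Q_+$ is of order $\mu^{-2}$ and is excluded.

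The last equation of (26) gives $\lim_{\mu\to0}\mu P=\int_0^\infty\mu BF\,d\mu$. By the comparison leading to (25), this limit equals $\int_0^\infty e^{-t/2}Ee^{ik\cdot X(t)}dt$. Since $\mu\rho=(w^4-1)/(4w^2)$, we obtain (3) and (4).

The two ends of $\Theta$ are

$$
1-\Theta=2\psi\log(1/\psi)+O(\psi)\quad(\psi\to0),\qquad \Theta=\frac1{4\psi^2}-\frac1{3\psi^3}+O(\psi^{-4})\quad(\psi\to\infty).\tag{28}
$$

For the first, $\beta$ decreases with $\psi$, so the exponential in (4) changes $\Theta$ by $O(\psi)$. The change in the prefactor $\beta$ lowers $\Theta$ by

$$
2\psi\int_1^\infty w^{-4}\Big[\frac{w^2-1}{Q_+}+\frac{w^2+1}{Q_-}\Big]dw=2\psi\log(1/\psi)+O(\psi).
$$

For the second, $\beta=4(1+O(\psi^{-2}))/[w(w+2\psi)]$, and the exponential equals $(1+2\psi/w)^{-2}(1+O(\psi^{-2}))$. Hence $\Theta=(1+O(\psi^{-2}))\int_1^\infty2(1-w^{-4})(w+2\psi)^{-3}dw$, which gives the stated expansion.

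In the tree model, $x(n)-x(0)$ is a sum of $d_n$ independent copies of $Y_*$, where $d_n$ is the tree distance between the two visited vertices. Convergence of $E(1+\delta\psi)^{-d_n}$ shows that $d_n/\sqrt n$ converges in law to some $D$, with

$$
Ee^{ik\cdot X(t)}=Ee^{-\psi\sqrt t\,D}.
$$

Since $\Theta(\infty)=0$, we have $D>0$ almost surely. Each coordinate of $X(1)$ is thus $D^{1/b}$ times an independent symmetric $b$-stable variable. It has a density $\phi$, which is decreasing on $r>0$ because symmetric stable laws are unimodal.

Karamata's Tauberian theorem and (28) give $1-Ee^{-\psi D}\sim\sqrt{8/\pi}\,\psi\log(1/\psi)$. This already excludes every stable law. Pitman's theorem on characteristic functions converts it into a tail asymptotic to a multiple of $r^{-b}\log r$. The monotone density theorem then gives the tail of $\phi$. All three theorems are in [15].

Finally, $\phi(0+)$ is a positive multiple of $ED^{-1/b}$. For $0<\operatorname{Re}z<2$,

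$$
2^{-z/2}\,\Gamma(z)\,\Gamma(1-z/2)\,ED^{-z}=\int_0^\infty\psi^{z-1}\Theta(\psi)\,d\psi .
$$

By (28), the right side continues to $0<\operatorname{Re}z<4$ with simple poles at $2$ and $3$ only. The first is matched by the pole of $\Gamma(1-z/2)$, and the second is not. The Mellin transform of a positive measure is singular at its abscissa of convergence (Landau's theorem). So, for $z>0$, $ED^{-z}<\infty$ exactly when $z<3$. This proves Theorem 2.

For Theorem 3 we drop the condition $d>2b$ and assume only $b<1$. As in long-range percolation [16], the restriction $b<1$ lets us work with the triangle inequality. The weight $\varphi(y)=1\wedge|y|/r$ is subadditive, and $\bar\varphi=E\sum_{w\in\mathcal N}\varphi(w)\le Cr^{-b}$.

Call the last update that refreshed a site its parent. Every active site, and every site of $R$, is then the sum of the steps $w\in\mathcal N$ along its ancestry. The descendants of one refreshed site evolve like a lone source, with deletions whenever other updates overwrite them. On average they make at most $\chi$ updates and leave at most $m$ sources. Summing over steps gives

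$$
E\sum_{x\in R}\varphi(x)\le m\chi\bar\varphi,\qquad E\varphi(x_T)\le\chi\bar\varphi.\tag{29}
$$

Let $Z_s=E\sum_{t<T}\varphi(x_{t+1}-x_t)$. By (6), $\partial_s(Z/\chi)=\chi^{-1}E\sum_{x\in R}\varphi(x-x_T)$. Let the $i$th appended avalanche have level $u_i$, first site $y_i$ and last site $z_i$, with $y_0=z_0=0$. Then

$$
Z_s/\chi_s=E\sum_{u_i\le s}\varphi(y_i-z_{i-1})/\chi_{u_i}.
$$

Use $\varphi(y_i-z_{i-1})\le\varphi(y_i)+\varphi(y_{i-1})+\varphi(z_{i-1}-y_{i-1})$ and $\chi_{u_i}\ge\chi_{u_{i-1}}$. With (29), this gives

$$
Z_s/\chi_s\le3\bar\varphi\int_0^sm_u\,du=3\bar\varphi\log\chi_s .
$$

The mass missing from $\pi^1_s$ is $1/\chi_s$. Choosing $s$ with $\chi_s=r^b$ gives the upper bound in (5). For the lower bound, fix $s>0$. With probability at least $cr^{-b}$, the first partner lies beyond distance $r$ and receives the smallest barrier, which is below $s$. Since $\pi^1\ge\pi^1_s$, Theorem 3 follows.

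These results show which parts of the description in [1] hold for this model. Self-similarity, stationary increments and the value $\alpha=b$ are correct. The marginals are not stable, the tail in (1) acquires a logarithm, and the plateau in (1) exists only for $b>1/3$. The fractional Fokker–Planck equation of [1], with $\alpha H=1/2$, has the right scaling variable. Its solution, however, is $\Theta=1/(1+c\psi)$, which differs from (28) at both ends. The multipoint functions of the LFSM are replaced by the hierarchy (22).

Several questions remain. On the line, Theorem 1 covers $b<1/2$, while for $1/2\le b<1$ we have obtained only the jump exponent. We have not treated the nearest-neighbour rule, or the elastic model of [4]. The value $H=1/(2b)$ meets the fit $H=3/[2(b+1)]$ reported for that model [1] exactly at $b=1/2$, where our proof stops.

In summary, we have derived a stochastic description of the activity from an interacting extremal dynamics. For all the rules (2) with $b<\min(2,d/2)$, the activity has the same scaling limit as invasion percolation on a random tree embedded in space. The multipoint functions of this limit are fixed by a closed hierarchy, and its propagator is given by (3) and (4). It is self-similar with stationary increments, but it is not a linear fractional stable motion.

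---

[1] A. Tanguy, S. Krishnamurthy, P. Abry and S. Roux, *A Stochastic Description for Extremal Dynamics*, arXiv:cond-mat/9908212.

[2] P. Bak and K. Sneppen, Phys. Rev. Lett. **71**, 4083 (1993).

[3] M. Paczuski, S. Maslov and P. Bak, Phys. Rev. E **53**, 414 (1996).

[4] A. Tanguy, M. Gounelle and S. Roux, Phys. Rev. E **58**, 1577 (1998).

[5] L. Furuberg, J. Feder, A. Aharony and T. Jøssang, Phys. Rev. Lett. **61**, 2117 (1988).

[6] S. Boettcher and M. Paczuski, arXiv:adap-org/9505003 and arXiv:cond-mat/9603018.

[7] O. Hénard, arXiv:2611.21862 and arXiv:2608.10992.

[8] R. Cafiero, P. De Los Rios, A. Valleriani and J. L. Vega, arXiv:cond-mat/9906337.

[9] L. Addario-Berry, S. Griffiths and R. J. Kang, arXiv:0912.0335.

[10] S. Maslov, Phys. Rev. Lett. **77**, 1182 (1996).

[11] R. Meester and D. Znamenski, Ann. Probab. **31**, 1986 (2003); Commun. Math. Phys. **246**, 63 (2004).

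[12] T. Hutchcroft, J. Math. Phys. **63**, 113301 (2022); arXiv:2508.18807.

[13] M. Aizenman and C. M. Newman, J. Stat. Phys. **36**, 107 (1984); C. M. Newman, J. Stat. Phys. **45**, 359 (1986).

[14] K.-T. Chen, Ann. Math. **65**, 163 (1957).

[15] N. H. Bingham, C. M. Goldie and J. L. Teugels, *Regular Variation* (Cambridge University Press, 1987), Secs. 1.7 and 8.1.

[16] J. Bäumler and N. Berger, *Isoperimetric lower bounds for critical exponents for long-range percolation*, Ann. Inst. H. Poincaré Probab. Statist. **60** (2024).
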